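\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\kt}{\tilde K}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{\bar t_n}
\newcommand{\kol}{\operatorname{Kol}}
\newcommand{\lp}{\stackrel{\rm P}{\to}}
\newcommand{\ld}{\stackrel{\rm d}{\to}}
\newcommand{\hd}[1]{\par\bigskip\noindent{\bf #1}}

\begin{document}

\centerline{\bf BERRY-ESSEEN BOUNDS FOR KERNEL ESTIMATES}
\centerline{\bf OF DENSITY LEVEL SETS}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\hd{Abstract.} Consider a kernel estimate $f_n$, with bandwidth $h$, of a
density $f$ on $\R^k$, and the volume $D_n$ of the symmetric difference between
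$\{f_n\geq t\}$ and $\{f\geq t\}$. We find the asymptotic variance of $D_n$ and
prove a Berry-Esseen bound for it, with no condition on the bandwidth beyond
$h\to0$ and $nh^k\to\infty$. For $k\geq2$, this gives asymptotic normality at
all such bandwidths, including the optimal one, which the theorem of Mason and
Polonik excludes. It also identifies exactly the bandwidths for which Cadre's
limit theorem holds. Finally, we prove a central limit theorem for the level set
with a prescribed probability, where the estimation of the level may change the
limiting variance.

\hd{Key-words:} Density level sets, Kernel estimate, Central limit theorem,
Stein's method, Poissonization.

\hd{2020 Mathematics Subject Classification:} 62G07, 62G20, 60F05.

\hd{1. Introduction.} The regions where a density is large are used to define
clusters (Hartigan [1]), and observations falling outside them can be declared
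abnormal (in the spirit of Devroye and Wise [2]). Let $X_1,\dots,X_n$ be
independent with density $f$ on $\R^k$. The level set
$\cL(t)=\{f\geq t\}$ can be estimated by maximizing an empirical excess mass
(Polonik [3], Tsybakov [4]) or by thresholding a density estimate (see Rigollet
and Vert [5] for minimax rates). We deal with the second method, applied to a
kernel $K$ and a bandwidth $h=h(n)$:
$$f_n(x)=\frac1{nh^k}\sum_{i=1}^nK\Big(\frac{x-X_i}h\Big),\qquad
\cL_n(t)=\{f_n\geq t\}.$$
With $\lambda$ the Lebesgue measure and $\lambda_g(A)=\int_Ag\,d\lambda$ for a
bounded function $g\geq0$, the error is
$$D_n=\lambda_g\big(\cL_n(t)\Delta\cL(t)\big).$$

\bigskip
Its exact size was found by Cadre [6]. Write $\kt=\int K^2d\lambda$, and let
$\cH$ be the Hausdorff measure of dimension $k-1$. For $f$ of class $C^2$ and
almost every $t$ in an interval of regular values, he proved that
$$\sqrt{nh^k}\,D_n\lp\sqrt{\frac{2t\kt}\pi}
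\int_{\{f=t\}}\frac g{\|\nabla f\|}\,d\cH,\eqno(1.1)$$
provided $nh^k/(\log n)^{16}\to\infty$ and $nh^{k+4}(\log n)^2\to0$ (with $h^3$
in place of $h^{k+4}$ if $k=1$). Mason and Polonik [7] then obtained the
fluctuations: $(n/h^k)^{1/4}(D_n-ED_n)$ is asymptotically normal if
$nh^k/\log n\to\infty$, if $nh^{k+2}$ has a finite limit (zero if $k=1$), and if,
for $k\geq2$, the components of $\{f=t\}$ are diffeomorphic to spheres. This is
the closest result to ours.

\bigskip
Boundedness of $nh^{k+2}$ is a severe restriction. It forces an error of order at
least $n^{-1/(k+2)}$, whereas the choice $h\asymp n^{-1/(k+4)}$ gives
$n^{-2/(k+4)}$. At this optimal bandwidth, the expansion of the mean $ED_n$ is
known from Samworth and Wand [8], Doss and Weng [9] and Qiao [10]. Limit laws have
been obtained for other quantities: the Hausdorff distance (Chen, Genovese and
Wasserman [11]) and surface integrals (Qiao [12], at rate $\sqrt{nh}$). For
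$k\geq 2$, we know of no central limit theorem for $D_n$ when
$nh^{k+2}\to\infty$, and of no bound on the error of the normal approximation at
any bandwidth.

\bigskip
Theorem 2.1 covers the whole range $h\to0$, $nh^k\to\infty$, at every regular
level and whatever the topology of the level set. It shows that the variance of
$D_n$ is of order
$$\frac1{n\,\big(h+(nh^k)^{-1/2}\big)},$$
with an explicit constant. Thus the normalization of [7] has to be replaced by
$\sqrt{nh}$ as soon as $nh^{k+2}\to\infty$. The Kolmogorov distance between the
standardized error and the normal law is at most a constant times
$$\min\big(h^{(k-1)/2},(nh^{3k})^{1/4}\big)+e^{-c\,nh^k}.$$
Moreover, Cadre's conditions for (1.1) can be stripped of their logarithms, and
the resulting upper bound on $h$ is necessary.

\bigskip
In applications one often prescribes the probability of the level set, and the
level has to be estimated. First-order results for this problem are in [6, 8, 9].
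Mason and Polonik [7, Section 2.3] suggest using the estimated level in their test
statistic, a case that their theorem does not cover. Theorem 2.2 gives the limit
law. The variance is the same as for a known level when the bias is negligible,
and it acquires a correction at the optimal bandwidth.

\bigskip
As in [7], we use Poissonization to create a finitely dependent random field, a
method that goes back to Beirlant and Mason [13] for $L_p$-norms of empirical
functionals. To come back to the original sample without loss in the rate, we
combine it with Stein's method under local dependence, as developed by Chen and
Shao [14]. A different route to Kolmogorov bounds for functionals of a sample is
due to Lachi\`eze-Rey and Peccati [15].

\bigskip
The two theorems are stated in Section 2 and proved in Sections 3 and 4. The
appendix contains the general normal approximation result (Proposition A).

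\hd{2. The main results.}

\hd{2.1. Level sets with a known level.} We fix $t\in(0,\sup f)$ and an integer
$r\geq2$, and write $\cL=\cL(t)$ and $S=\{f=t\}$. The setting of [6] corresponds
to $r=2$. Our hypotheses are the following.
\begin{itemize}
\item[{\bf H1.}] $f$ is of class $C^r$ and vanishes at infinity.
\item[{\bf H2.}] $\nabla f$ does not vanish on $S$.
\item[{\bf H3.}] $K$ is a bounded Borel function, zero outside the closed unit
ball, with integral 1, and its moments of degree $1,\dots,r-1$ are zero.
\end{itemize}
The kernel need not be positive, radial or continuous, and any compact support
reduces to this case by rescaling $h$. Throughout, we assume that
$$h\to0\quad{\rm and}\quad nh^k\to\infty,$$
and that $g\geq0$ is bounded, continuous and not identically zero on $S$ (see
Remarks 3.1 for other weights). Let $\mu$ be the finite measure
$\|\nabla f\|^{-1}d\cH$ on the compact hypersurface $S$, and put
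$$\beta(x)=\frac{(-1)^r}{r!}\int(v\cdot\nabla)^rf(x)\,K(v)\,dv,$$
$$\delta_n=\sqrt{\frac{t\kt}{nh^k}},\qquad
\eps_n=\sqrt{\frac{h^k}{h+\delta_n}},\qquad
\sigma_n=\delta_n\eps_n=\sqrt{\frac{t\kt}{n(h+\delta_n)}}.$$
On $S$, the leading terms of the bias and of the standard deviation of $f_n$ are
$h^r\beta$ and $\delta_n$. One always has $\eps_n\to0$ if $k\geq2$; for $k=1$ this
holds if and only if $nh^3\to0$. The next hypothesis only matters in case of
oversmoothing.
\begin{itemize}
\item[{\bf H4.}] Either $nh^{k+2r}$ is bounded, or $g\beta$ is not identically
zero on $S$.
\end{itemize}

\bigskip
The limiting constants depend on the regime
$$h/\delta_n\to\gamma\in[0,\infty],\qquad
h^r/\delta_n\to\kappa\in[0,\infty],\eqno(2.1)$$
which can always be reached along subsequences. We set $\infty\cdot0=0$. Let
$\Phi$ and $\phi$ be the standard normal distribution function and density, let
$(N,N_\varrho)$ be a Gaussian pair with standard marginals and correlation
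$\varrho$, and let
$$\Gamma_\varrho(u,u')=P(N\leq u,N_\varrho\leq u')-\Phi(u)\Phi(u'),\qquad
\rho(v)=\frac1{\kt}\int K(z)K(z+v)\,dz.$$
For $y\in S$ and functions $\omega_1,\omega_2$ of at most polynomial growth on
$\R$, define $Q_y(\omega_1,\omega_2)$ as
$$\frac1{1+\gamma}\int_{\R^k}\int_\R\omega_1(u)\,
\omega_2\big(u+\gamma\nabla f(y)\cdot v\big)\,
\Gamma_{\rho(v)}\big(u,u+\gamma\nabla f(y)\cdot v\big)\,du\,dv$$
if $\gamma<\infty$, and as
$$\frac1{\|\nabla f(y)\|}\int_{T_y}\int_{\R^2}\omega_1(u)\,\omega_2(u')\,
\Gamma_{\rho(v)}(u,u')\,du\,du'\,d\cH(v)$$
if $\gamma=\infty$, where $T_y=\nabla f(y)^\perp$. We write
$Q_y(\omega)=Q_y(\omega,\omega)$. For $b\in[-\infty,\infty]$, let $s_b(u)=1$ if
$u<b$ and $s_b(u)=-1$ otherwise. Lastly, for a random variable $Y$,
$$\kol(Y)=\sup_{z\in\R}\Big|P\big(Y-EY\leq z\sqrt{\var Y}\big)-\Phi(z)\Big|.$$

\hd{Theorem 2.1.} {\it Assume {\bf H1}-{\bf H4}. There are constants $c,C>0$,
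independent of $n$, for which the following holds.

{\rm(i)} $ED_n\sim\int_Sg(y)\,E|\delta_nN+h^r\beta(y)|\,d\mu(y)$, and
$c\,\sigma_n^2\leq\var D_n\leq C\sigma_n^2$ for large $n$.

{\rm(ii)} For large $n$,
$$\kol(D_n)\leq C\big(\eps_n+e^{-c\,nh^k}\big).$$

{\rm(iii)} Assume (2.1) and, if $\kappa=\infty$, that $\beta\neq0$ $\mu$-almost
everywhere (a.e.). Then
$$\sigma_n^{-2}\var D_n\to
\int_Sg(y)^2\,Q_y(s_{\kappa\beta(y)})\,d\mu(y)\in(0,\infty).$$

{\rm(iv)} Let $\alpha(1)=3$ and $\alpha(k)=k+2r$ for $k\geq2$. Then (1.1) holds if
$nh^{\alpha(k)}\to0$. When $g\beta$ is not identically zero on $S$, this condition
is also necessary.}

\hd{Remarks 2.1.} $\bullet$ Let $k\geq2$ and $nh^{k+2}\to\infty$, so that
$\gamma=\infty$. Under the conditions of (iii), Hoeffding's covariance identity
gives $\sqrt{nh}\,(D_n-ED_n)\ld\cN(0,\Sigma^2)$, where $\Sigma^2$ equals
$$t\kt\int_S\frac{g(y)^2}{\|\nabla f(y)\|^2}\int_{T_y}
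\cov\big(|N+\kappa\beta(y)|,|N_{\rho(v)}+\kappa\beta(y)|\big)\,d\cH(v)\,d\cH(y),$$
the covariance being read as $\rho(v)$ if $\kappa=\infty$. The optimal order
$h\asymp n^{-1/(k+2r)}$ corresponds to $0<\kappa<\infty$.

\noindent$\bullet$ The number $\eps_n^{-2}$ is the order of the number of cubes of
side $h$ within distance $\delta_n$ of $S$. So $\eps_n$ is the rate that the
classical Berry-Esseen theorem would give if these cubes made independent
contributions. We do not prove a matching lower bound.

\noindent$\bullet$ The formula for $ED_n$ is that of [9, 10], here under weaker
conditions on $h$. As in [7], the normal approximation is centered at $ED_n$
itself, and not at its leading term.

\hd{2.2. Level sets with a prescribed probability.} Suppose now that only
$p=\int_\cL f\,d\lambda\in(0,1)$ is known. For $s>0$, let
$M_n(s)=\int_{\cL_n(s)}f_n\,d\lambda$, a nonincreasing function of $s$. The
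estimated level and its deterministic counterpart are
$$t_n=\sup\{s>0:M_n(s)\geq p\},\qquad\tb=\sup\{s>0:EM_n(s)\geq p\}.$$
When $M_n$ is continuous, $M_n(t_n)=p$ as in [6]. We add a mild condition, which
the kernels of [6] satisfy.
\begin{itemize}
\item[{\bf H5.}] On some open ball, $K$ is of class $C^1$ and is not constant.
\end{itemize}

\hd{Theorem 2.2.} {\it Assume {\bf H1}-{\bf H3}, {\bf H5}, (2.1) with
$\kappa<\infty$, and $nh^k/\log n\to\infty$. If $k=1$, assume also $nh^3\to0$. Put
$$a_0=\frac\kappa{\mu(S)}\Big(\int_S\beta\,d\mu
+\frac1t\int_\cL\beta\,d\lambda\Big),\quad b=\kappa\beta-a_0,\quad
\theta=\frac1{\mu(S)}\int_Sg\,(2\Phi(b)-1)\,d\mu,$$
and $d_n=E\lambda_g(\cL_n(\tb)\Delta\cL)$. Then $(\tb-t)/\delta_n\to a_0$,
$d_n/\delta_n\to\int_Sg\,E|N+b|\,d\mu$, and
\begin{align*}
\sigma_n^{-1}(t_n-\tb)&\ld
\cN\Big(0,\ \mu(S)^{-2}\int_SQ_y(1)\,d\mu(y)\Big),\\
\sigma_n^{-1}\Big(\lambda_g\big(\cL_n(t_n)\Delta\cL\big)-d_n\Big)&\ld
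\cN\Big(0,\ \int_SQ_y\big(g(y)s_{b(y)}-\theta\big)\,d\mu(y)\Big).
\end{align*}
Both variances are positive.}

\hd{Remarks 2.2.} $\bullet$ If $\kappa=0$, then $b=0$ and $\theta=0$, and the last
variance is that of Theorem 2.1. If $\kappa>0$, estimating the level shifts the
normalized bias by $a_0$, an effect already visible in the risk expansions of
[8, 9]. It also brings in the term $\theta$, because $t_n$ fluctuates on the same
scale as the error.

\noindent$\bullet$ Unlike Corollary 2.1 of [6], the theorem requires neither a
compactly supported density nor $nh^{k+2}/\log n\to\infty$.

\hd{3. Proof of Theorem 2.1.}

\hd{3.1. Three propositions and proof of Theorem 2.1.} From now on
{\bf H1}-{\bf H3} are in force and $n$ is large. We write $m=nh^k$ and drop the
index of $\delta_n,\eps_n,\sigma_n$. The letters $c,C$ stand for positive
constants, independent of $n$, which may change at each occurrence.

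A {\it weight} is a function $w=w^+\one_\cL+w^-\one_{\cL^c}$ with $w^\pm$ bounded
and continuous on $\R^k$. A deterministic sequence $\tau=\tau(n)$ is a {\it level
with shift} $a\in\R$ if $(\tau-t)/\delta\to a$. We study
$$F_n(w,\tau)=\int w\,(\one_{\cL_n(\tau)}-\one_\cL)\,d\lambda.$$
For the weight $w_g=g(1-2\cdot\one_\cL)$, one has
$F_n(w_g,\tau)=\lambda_g(\cL_n(\tau)\Delta\cL)$. Under (2.1), we set for $y\in S$
$$b(y)=\kappa\beta(y)-a,\qquad
w^y(u)=w^-(y)\one_{\{u<b(y)\}}+w^+(y)\one_{\{u\geq b(y)\}}.$$
In particular $w_g^y=g(y)s_{b(y)}$.

\hd{Proposition 3.1.} {\it Assume (2.1). If $\kappa<\infty$ and $\tau$ has shift
$a$, then
$$\delta^{-1}EF_n(w_g,\tau)\to\int_Sg\,E|N+b|\,d\mu,\qquad
\delta^{-1}EF_n(1,\tau)\to\int_Sb\,d\mu.$$
If $\kappa=\infty$, then $h^{-r}ED_n\to\int_Sg|\beta|\,d\mu$.}

\hd{Proposition 3.2.} {\it Let $w_1,w_2$ be weights and $\tau_1,\tau_2$ be levels
with the same shift.

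{\rm(a)} $\var F_n(w_1,\tau_1)\leq C\sigma^2$.

{\rm(b)} Assume (2.1) and, if $\kappa=\infty$, that $w_1^+=w_1^-=0$ $\mu$-a.e. on
$\{\beta=0\}$. Then
$$\sigma^{-2}\cov\big(F_n(w_1,\tau_1),F_n(w_2,\tau_2)\big)\to
\int_SQ_y(w_1^y,w_2^y)\,d\mu(y).$$

{\rm(c)} For all $\gamma\in[0,\infty]$ and $y\in S$, $Q_y(\omega)>0$ whenever
$\omega$ is monotone, of at most polynomial growth, and not a.e. zero.}

\hd{Proposition 3.3.} {\it Let $w$ be a weight and $\tau$ a level with some shift.
If $\var F_n(w,\tau)\geq c\,\sigma^2$, then
$\kol(F_n(w,\tau))\leq C(\eps+e^{-cm})$.}

\hd{Proof of Theorem 2.1.} We take $\tau=t$, so that $a=0$ and $D_n=F_n(w_g,t)$.
Part (iii) follows from Proposition 3.2.

For (i), we may pass to subsequences and assume (2.1). The statement on the mean
follows from Proposition 3.1, the limits being positive by {\bf H4}. The upper
bound on the variance is Proposition 3.2(a), and the lower bound follows from
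(iii) if $\kappa<\infty$. If $\kappa=\infty$, let $\chi=\min(1,|\beta|)$. By
Proposition 3.2 and {\bf H4},
$$\sigma^{-2}\cov\big(F_n(\chi w_g,t),D_n\big)\to
\int_S\chi(y)g(y)^2Q_y(s_{b(y)})\,d\mu(y)>0,$$
while $\var F_n(\chi w_g,t)\leq C\sigma^2$. The Cauchy-Schwarz inequality gives
$\var D_n\geq c\,\sigma^2$. This proves (i), and (ii) follows from Proposition
3.3.

For (iv), assume (2.1) again. Suppose first that $\eps\to0$. Then
$(D_n-ED_n)/\delta\to0$ in $L^2$, so (1.1) is equivalent to
$ED_n/\delta\to E|N|\int_Sg\,d\mu$. By (i), this is true if $\kappa=0$. It is false
if $\kappa>0$ and $g\beta\not\equiv0$ on $S$, since $E|N+z|$ is strictly increasing
in $|z|$. This settles the case $k\geq2$, and the case $k=1$, $\gamma=0$ (where
$\kappa=0$).

It remains to disprove (1.1) when $k=1$ and $\gamma>0$. Then $\eps\geq c$. By
Lemma 3.3 and (3.5) below, $(D_n-ED_n)/\delta$ differs by $o(1)$ in $L^2$ from a
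variable $G_n$ that is bounded in $L^4$, and $\var G_n\geq c$ by (i). If (1.1)
held, the difference of two independent copies of $G_n$ would tend to 0 in
probability, hence in $L^2$, a contradiction $\bullet$

\hd{3.2. Proof of Proposition 3.1.} Let $f_h=Ef_n$. By {\bf H1} and {\bf H3},
$f_h\to f$ uniformly on $\R^k$, and uniformly on compact sets
$$\nabla f_h\to\nabla f,\qquad h^{-r}(f_h-f)\to\beta.\eqno(3.1)$$
Let $\nu=\nabla f/\|\nabla f\|$ on $S$. As $S$ is a compact $C^2$ hypersurface,
for small $z_0>0$ the map $(y,z)\mapsto y+z\nu(y)$ is a $C^1$ diffeomorphism from
$S\times(-2z_0,2z_0)$ onto the $2z_0$-neighborhood $\cV'$ of $S$. Its Jacobian is
bounded, continuous, and equal to 1 at $z=0$. We take $z_0$ so small that
$P(X_1\in\cV')\leq1/2$, that $f\geq t/2$ on $\cV'$, and that
$\nu(y)\cdot\nabla f(y+z\nu(y))\geq c$ for $|z|<2z_0$. Let $\cV$ be the
$z_0$-neighborhood of $S$. We write $F_n=F_n^{\rm in}+F_n^{\rm out}$ for the
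contributions of $\cV$ and of its complement.

Given a level $\tau$ with shift $a$, put
$$Z_n=\frac{f_n-f_h}\delta,\qquad u_n=\frac{f_h-\tau}\delta,\qquad
b_n=\frac{f_h-f+t-\tau}\delta,\qquad I_n=\one_{\cL_n(\tau)}.$$
Then $I_n=\one_{\{-Z_n\leq u_n\}}$ and $\cL=\{u_n\geq b_n\}$. Assume (2.1), and let
$y\in S$ be such that $\kappa<\infty$ or $\beta(y)\neq0$. By (3.1),
$b_n(x_n)\to b(y)$ whenever $x_n\to y$. Hence, for every weight $w$,
$$x_n\to y\ \ {\rm and}\ \ u_n(x_n)\to u\neq b(y)\quad\Longrightarrow\quad
w(x_n)\to w^y(u).\eqno(3.2)$$

\hd{Lemma 3.1.} {\it There are points $x_n(y,u)\in\cV$ and numbers
$J_n(y,u)\in[0,C]$ such that, for all bounded Borel $\psi$,
$$\int_\cV\psi\,d\lambda=\delta\int_S\int_\R\psi(x_n(y,u))\,J_n(y,u)\,du\,d\mu(y).
\eqno(3.3)$$
For fixed $(y,u)$, one has $x_n(y,u)\to y$ and $J_n(y,u)\to1$. Also,
$u_n(x_n(y,u))=u$ whenever $J_n(y,u)\neq0$. Finally, for each $\ell>0$,
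$$\int_\cV e^{-\ell|u_n|}d\lambda\leq C\delta,\qquad
\sup_{x\in\cV}\int_{B(x,2kh)}e^{-\ell|u_n|}d\lambda\leq C\delta\eps^2,\eqno(3.4)$$
where $B(x,s)$ is the closed ball with center $x$ and radius $s$.}

\hd{Proof.} By (3.1), the derivative of $z\mapsto f_h(y+z\nu(y))$ lies in $[c,C]$
on $(-z_0,z_0)$. Use the coordinates $(y,z)$ and substitute $u=u_n(y+z\nu(y))$. For
values of $u$ that are not attained, put $J_n=0$ and $x_n=y$. This gives (3.3).
Since $\tau+\delta u-f_h(y)\to0$, each fixed $u$ is eventually attained, at a point
with $z\to0$. The two limits follow, and so does the first bound in (3.4).

If $x=y+z\nu(y)\in\cV$, then $\nu(y)\cdot\nabla f_h\geq c$ on $B(x,2kh)$.
Integrating first in the direction $\nu(y)$, we bound the second integral by
$Ch^{k-1}\min(h,\delta)\leq C\delta\eps^2$ $\bullet$

\bigskip
We write $P^*,E^*$ when the sample is replaced by a Poisson process with intensity
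$nf$. The sum defining $f_n$ then runs over all points of the process, the factor
$1/(nh^k)$ being unchanged. We denote by $\|\cdot\|_q$ the $L^q$ norm of a random
variable.

\hd{Lemma 3.2.} {\it {\rm(a)} Under $P$ and under $P^*$, uniformly in $x$, the
variable $e^{|Z_n(x)|}$ has bounded expectation, and
$I_n(x)\neq\one_{\{u_n(x)\geq0\}}$ has probability at most $Ce^{-|u_n(x)|}$.

{\rm(b)} Under $P$, if $x_n\to y\in S$ and $v_n\to v$, then
$(Z_n(x_n),Z_n(x_n+hv_n))\ld(N,N_{\rho(v)})$.}

\hd{Proof.} Let $Y=K((x-X_1)/h)/(m\delta)$. Since $m\delta=(t\kt m)^{1/2}$, we have
$|Y|\leq Cm^{-1/2}\leq1$ and $nEY^2\leq C$. In both models, the expectation of
$e^{\pm Z_n(x)}$ is at most $\exp(nE(e^{\pm Y}-1\mp Y))\leq\exp(nEY^2)$. Markov's
inequality completes (a). In (b), the covariance equals
$$\frac1{t\kt}\int K(z)K(z+v_n)f(x_n-hz)\,dz+O(h^k),$$
which tends to $\rho(v)$ by continuity of translations in $L^2$. Likewise the
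variances tend to 1, and Lindeberg's theorem applies $\bullet$

\bigskip
By Lemma 3.2(a), Minkowski's inequality and (3.4), we have in both models, for
$q\in\{2,4\}$,
$$\|I_n(x)-EI_n(x)\|_q\leq Ce^{-|u_n(x)|/q},\qquad
\|F_n^{\rm in}-EF_n^{\rm in}\|_4\leq C\delta.\eqno(3.5)$$
As $m$ may grow arbitrarily slowly, $f_n$ need not converge uniformly, and the
symmetric difference need not lie in $\cV$. The next lemma controls the part
outside.

\hd{Lemma 3.3.} {\it One has
$$E\int_{(\cL_n(\tau)\Delta\cL)\setminus\cV}(1+|f_n|)\,d\lambda\leq Ce^{-cm},\qquad
\var F_n^{\rm out}(w,\tau)\leq C\sigma^2e^{-cm}.$$}

\hd{Proof.} There is $\eta>0$ with $|f-t|\geq4\eta$ outside $\cV$. Let $f_n^\circ$
be $f_n$ with its first summand deleted, and
$A(x)=\{|f_n^\circ(x)-f_h(x)|\geq2\eta\}$. This event is independent of $X_1$. As
$|f_n-f_n^\circ|\leq C/m$, Bernstein's inequality gives $P(A(x))\leq2e^{-cm}$ for
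all $x$. Moreover, $A(x)$ occurs whenever
$x\in(\cL_n(\tau)\Delta\cL)\setminus\cV$. By exchangeability,
$$E\int_{(\cL_n(\tau)\Delta\cL)\setminus\cV}|f_n|\,d\lambda\leq
\int h^{-k}E\Big|K\Big(\frac{x-X_1}h\Big)\Big|\,P(A(x))\,dx\leq Ce^{-cm}.$$
On the symmetric difference, $1\leq\one_\cL+|f_n|/\tau$. Since
$\lambda(\cL)<\infty$, the first bound follows.

Now replace $X_1$ by an independent copy $X_1'$. At a point $x\notin\cV$, the
indicator $I_n(x)$ can change only if $x\in B(X_1,h)\cup B(X_1',h)$ and $A(x)$
occurs, because one of the two samples misclassifies $x$. By the Cauchy-Schwarz
inequality, the change in $F_n^{\rm out}$ has second moment at most
$Ch^{2k}e^{-cm}$. The Efron-Stein inequality yields
$\var F_n^{\rm out}\leq Cn^{-1}m^2e^{-cm}$, and $n^{-1}\leq\sigma^2$ $\bullet$

\hd{Proof of Proposition 3.1.} Let $\kappa<\infty$. Then $b_n$ is uniformly
bounded on $\cV$, so Lemma 3.2(a) gives
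$$P\big(x\in\cL_n(\tau)\Delta\cL\big)\leq Ce^{-|u_n(x)|},\qquad x\in\cV.
\eqno(3.6)$$
By Lemma 3.3, $EF_n^{\rm out}=o(\delta)$. By (3.2), (3.3), Lemma 3.2(b) and
dominated convergence,
$$\delta^{-1}EF_n(w,\tau)\to\int_S\int_\R
w^y(u)\big(\Phi(u)-\one_{\{u\geq b(y)\}}\big)\,du\,d\mu(y).$$
The inner integral is $g(y)E|N+b(y)|$ for $w=w_g$, and $b(y)$ for $w=1$.

Let $\kappa=\infty$, $\tau=t$ and $\cL^h=\{f_h\geq t\}$. The sets $\cL^h$ and $\cL$
agree outside $\cV$. Thus Lemmas 3.2(a) and 3.3, with (3.4), give
$$|ED_n-\lambda_g(\cL^h\Delta\cL)|\leq E\lambda_g(\cL_n(t)\Delta\cL^h)
\leq C\delta=o(h^r).$$
By (3.1), $\cL^h\Delta\cL$ meets the normal segment through $y\in S$ in an interval
with endpoint $y$ and length $h^r(|\beta(y)|/\|\nabla f(y)\|+o(1))$, uniformly in
$y$. Integrating over $S$ ends the proof $\bullet$

\hd{3.3. Proof of Proposition 3.2.} The maximal correlation of two random elements
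is the supremum of the correlations between square integrable functions of each.
We use the following theorem (Cs\'aki and Fischer [16], Witsenhausen [17]): if the
pairs $(U_j,U_j')$, $j\leq n$, are independent, then the maximal correlation of
$(U_j)_j$ and $(U_j')_j$ is the largest of the maximal correlations of the pairs.

\hd{Lemma 3.4.} {\it If $\|x-x'\|>2h$, the maximal correlation of $f_n(x)$ and
$f_n(x')$ is at most $Ch^k$.}

\hd{Proof.} The balls $B(x,h)$ and $B(x',h)$ are disjoint, with probabilities
$q,q'\leq Ch^k$. Let $U_j=X_j$ if $X_j\in B(x,h)$, and let $U_j$ be an extra symbol
otherwise. Define $U_j'$ similarly from $x'$. Consider $\xi=\psi(U_1)$ and
$\xi'=\psi'(U_1')$. After adding constants, $\psi$ and $\psi'$ vanish at the extra
symbol. Then $\xi\xi'=0$, so $\cov(\xi,\xi')=-E\xi\,E\xi'$. Also
$(E\xi)^2\leq qE\xi^2$, that is, $(E\xi)^2\leq q(1-q)^{-1}\var\xi$, and similarly
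for $\xi'$. The maximal correlation of $U_1$ and $U_1'$ is thus at most $Ch^k$, and
the quoted theorem concludes $\bullet$

\hd{Proof of Proposition 3.2(a) and (b).} By Lemma 3.3, it is enough to treat
$F_n^{\rm in}$. Let $u_n$ be associated with $\tau_1$. The function associated with
$\tau_2$ differs from it by a constant tending to 0. Put
$$c_n(x,x')=\cov\big(\one_{\cL_n(\tau_1)}(x),\one_{\cL_n(\tau_2)}(x')\big).$$
The covariance to be computed is the integral of $w_1(x)w_2(x')c_n(x,x')$ over
$\cV^2$. By Lemma 3.4, (3.5) and (3.4), the pairs with $\|x-x'\|>2h$ contribute at
most $Ch^k\delta^2=C(h+\delta)\sigma^2=o(\sigma^2)$.

Let $\gamma_n=h/\delta$, so that $\delta\eps^2=h^k/(1+\gamma_n)$. The other pairs
contribute $\sigma^2\delta^{-1}\int_\cV w_1\Psi_n\,d\lambda$, where
$$\Psi_n(x)=(1+\gamma_n)\int_{\|v\|\leq2}(w_2\one_\cV)(x+hv)\,c_n(x,x+hv)\,dv.$$
By (3.5),
$$|c_n(x,x')|\leq Ce^{-|u_n(x)|/2-|u_n(x')|/2}.\eqno(3.7)$$
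Hence $|\Psi_n|\leq Ce^{-|u_n|/2}$ on $\cV$ by (3.4), and (a) follows.

By (3.3) and dominated convergence, (b) will follow from the limit of
$w_1(x_n)\Psi_n(x_n)$ at $x_n=x_n(y,u)$, for almost all $(y,u)$. If $\kappa=\infty$
and $\beta(y)=0$, we may assume $w_1^\pm(y)=0$, and this limit is 0, as required.
Otherwise (3.2) applies, and $w_1(x_n)\to w_1^y(u)$ for $u\neq b(y)$. Eventually
$B(x_n,2h)\subset\cV$, and
$$u_n(x_n+hv)=u+\gamma_nl_n(v),\qquad l_n(v)=\frac{f_h(x_n+hv)-f_h(x_n)}h.$$
By (3.1), $l_n(v)\to\nabla f(y)\cdot v$ and $\nabla l_n(v)\to\nabla f(y)$,
uniformly for $\|v\|\leq2$. By Lemma 3.2(b) and (3.2), if $v_n\to v$ and
$u_n(x_n+hv_n)\to u'\neq b(y)$, then
$$w_2(x_n+hv_n)\,c_n(x_n,x_n+hv_n)\to w_2^y(u')\,\Gamma_{\rho(v)}(u,u').
\eqno(3.8)$$
Note that $\Gamma_{\rho(v)}=0$ for $\|v\|\geq2$.

If $\gamma<\infty$, we apply (3.8) with $v_n=v$ and $u'=u+\gamma\nabla f(y)\cdot v$,
which differs from $b(y)$ for almost all $v$. Bounded convergence gives
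$$\Psi_n(x_n)\to(1+\gamma)\int_{\R^k}w_2^y\big(u+\gamma\nabla f(y)\cdot v\big)\,
\Gamma_{\rho(v)}\big(u,u+\gamma\nabla f(y)\cdot v\big)\,dv.\eqno(3.9)$$

If $\gamma=\infty$, write the variable of integration as $v+z\nu(y)$, with
$v\in T_y$ and $\|v\|<2$. For fixed $v$, substitute $u'=u+\gamma_nl_n(v+z\nu(y))$.
Then $(1+\gamma_n)\,dz/du'\to1/\|\nabla f(y)\|$ uniformly. Each fixed $u'$ is
eventually attained, at a point $z_n\to0$, because $(u'-u)/\gamma_n\to0$. We apply
(3.8) with $v_n=v+z_n\nu(y)$, and (3.7) provides the domination. Thus
$$\Psi_n(x_n)\to\frac1{\|\nabla f(y)\|}\int_{T_y}\int_\R
w_2^y(u')\,\Gamma_{\rho(v)}(u,u')\,du'\,d\cH(v).\eqno(3.10)$$
Multiplying (3.9) or (3.10) by $w_1^y(u)$ and integrating in $(u,y)$ gives (b)
$\bullet$

\hd{Proof of Proposition 3.2(c).} We use a Hermite expansion, as is customary for
excursion sets of Gaussian fields. Let $e_j(u)$, $j\geq1$, be the coefficients of
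$\one_{(-\infty,u]}$ in the orthonormal Hermite basis. Then $e_1=-\phi$,
$e_2(u)=-u\phi(u)/\sqrt2$, and by the formulas of Mehler and Parseval
$$\Gamma_\varrho(u,u')=\sum_{j\geq1}\varrho^je_j(u)e_j(u'),\qquad
\sum_{j\geq1}e_j(u)^2=\Phi(u)\Phi(-u).$$
The second identity allows us to integrate the first term by term. The function
$\rho$ is continuous, compactly supported and positive definite. Products of
positive definite functions are positive definite, and a continuous integrable
positive definite function has a nonnegative integral.

Let $\gamma<\infty$. Up to a positive factor, the $j$-th term of $Q_y(\omega)$ is
$$\int_{\R^k}\rho(v)^jR_j(\gamma\nabla f(y)\cdot v)\,dv,\qquad
R_j(s)=\int_\R(\omega e_j)(u)\,(\omega e_j)(u+s)\,du.$$
It is nonnegative, as $R_j$ is continuous and positive definite. In terms of
Fourier transforms, the first term equals
$$\frac1{2\pi\kt}\int_\R|\widehat{\omega\phi}(s)|^2\,
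|\widehat K(s\gamma\nabla f(y))|^2\,ds.$$
It is positive, since $s\mapsto\widehat K(s\gamma\nabla f(y))$ is analytic and
equal to 1 at 0.

Let $\gamma=\infty$. Up to a positive factor, the $j$-th term is
$(\int\omega e_j)^2\int_{T_y}\rho^jd\cH\geq0$. Clearly $\int_{T_y}\rho^2d\cH>0$,
and
$$\int_{T_y}\rho\,d\cH=\frac1{\kt}\int_\R
\Big(\int_{T_y}K(v+z\nu(y))\,d\cH(v)\Big)^2dz>0$$
because $\int K\,d\lambda=1$. If $\int\omega e_2=0$, then $\cov(N,\omega(N))=0$, so
the monotone function $\omega$ is a.e. constant, and $\int\omega e_1\neq0$. Hence
one of the first two terms is positive $\bullet$

\hd{3.4. Proof of Proposition 3.3.} We apply Proposition A to the cubes
$U_i=h(i+[0,1)^k)$, $i\in\Z^k$, that lie within distance $h$ of $\cV$. There are at
most $Ch^{-k}$ of them, and their union is contained in $\cV'$, so it has
probability at most $1/2$. The variable
$$Y_i=\sigma^{-1}\int_{U_i\cap\cV}w\,(I_n-\one_\cL)\,d\lambda$$
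depends only on the points in $U_i$ and in the adjacent cubes of the family, and
$\sum_iY_i=F_n^{\rm in}/\sigma$. Under $P^*$, (3.5) gives
$$\|Y_i-E^*Y_i\|_4\leq C\sigma^{-1}\int_{U_i\cap\cV}e^{-|u_n|/4}d\lambda.$$
By (3.4), each of these numbers is at most $C\eps$ and their sum is at most
$C/\eps$. So the sum of their squares is bounded. The number $N_i$ of points in
$U_i$ is Poisson with mean at most $Cm$, whence
$n^{-1/2}\|N_i-E^*N_i\|_4\leq Ch^{k/2}$. Also $n^{-1/2}\leq h^{k/2}\leq\eps$, and
$\var F_n^{\rm in}\geq c\,\sigma^2$ by Lemma 3.3. Proposition A therefore gives
$\kol(F_n^{\rm in})\leq C\eps$.

Let $c_0$ be the constant in the exponent of the variance bound of Lemma 3.3. The
ratio of the standard deviations of $F_n$ and $F_n^{\rm in}$ is
$1+O(e^{-c_0m/2})$, and by Chebyshev's inequality
$$P\big(|F_n^{\rm out}-EF_n^{\rm out}|>\sigma e^{-c_0m/3}\big)\leq Ce^{-c_0m/3}.$$
Hence $\kol(F_n)\leq C(\eps+e^{-c_0m/3})$ $\bullet$

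\hd{Remarks 3.1.} The proofs also cover the following weights from [6] and [7].

\noindent$\bullet$ Let $g\geq0$ be only bounded and Borel, and
$nh^{\alpha(k)}\to0$. Proposition 3.2(a) used only the boundedness of the weight,
so $\var D_n=o(\delta^2)$. The dominated convergence argument of Proposition 3.1
gives $ED_n=\int_\cV g\,\Phi(-|f-t|/\delta)\,d\lambda+o(\delta)$. By the coarea
formula, (1.1) holds whenever $t$ is a Lebesgue point of
$s\mapsto\int_{\{f=s\}}g\|\nabla f\|^{-1}d\cH$, hence at almost every regular
level.

\noindent$\bullet$ Let $\ell>0$ and let $nh^{k+2r}$ be bounded. The function
$w_g|f-t|^\ell/\delta^\ell$ is bounded by $C(1+|u_n|)^\ell$ on $\cV$ and by
$Cm^{\ell/2}$ elsewhere. These factors are absorbed by the exponentials in all the
bounds above. In (3.2), the limit becomes $g(y)s_{b(y)}(u)|u-b(y)|^\ell$, which is
monotone in $u$. Therefore Theorem 2.1(ii) also holds with $g$ replaced by
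$g|f-t|^\ell$, the variance being of order $\delta^{2\ell}\sigma^2$. The case
$g=1$, $\ell=1$ is the excess risk.

\hd{4. Proof of Theorem 2.2.} The assumptions of Theorem 2.2 hold throughout this
section. In particular $\eps\to0$, and $e^{-cm}=o(n^{-1/2})=o(\sigma)$ for every
$c>0$. We have to move the level by amounts of order $\sigma=o(\delta)$, and this
calls for a local limit theorem.

\hd{Lemma 4.1.} {\it There are functions $p_{n,x}$, $x\in\cV$, such that
$0\leq p_{n,x}(z)\leq C(1+|z|)^{-2}$ and, for all Borel sets $A\subset\R$,
$$\Big|P(Z_n(x)\in A)-\int_Ap_{n,x}(z)\,dz\Big|\leq Ce^{-cm}.$$
Moreover, $p_{n,x_n}\to\phi$ locally uniformly if $x_n\to y\in S$.}

\hd{Proof.} By {\bf H5}, $K$ can be taken as a local coordinate near some point.
Near that point, the density of $(x-X_1)/h$ is at least $th^k/2$. Hence there are
$c_1>0$ and an interval $J$ such that, for all $x\in\cV$, the law of
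$K((x-X_1)/h)$ dominates $c_1h^k$ times the uniform law on $J$. Write this law as a
mixture, and separate from each uniform draw its deviation from the midpoint of
$J$. We obtain, in law,
$$Z_n(x)=Z'+(t\kt m)^{-1/2}(\xi_1+\dots+\xi_M),$$
where $M$ is binomial with parameters $n$ and $c_1h^k$, and the $\xi_j$ are
independent centered uniform variables, independent of $(Z',M)$. In particular
$EZ'^2\leq EZ_n(x)^2\leq C$.

Let $q_M$ be the conditional density of the second term given $M$, and let
$G=\{c_1/2\leq M/m\leq2c_1\}$. Then $P(G^c)\leq2e^{-cm}$, so
$p_{n,x}(z)=E[q_M(z-Z')\one_G]$ satisfies the displayed bound. For independent
copies of a variable with bounded density and finite variance, the densities of the
standardized sums converge uniformly to $\phi$ (Petrov [18], Chapter VII). Thus
$q_M\leq C$ on $G$, and, as $M/m\lp c_1$, $E[\sup|q_M-q|\,\one_G]\to0$ for a fixed
centered normal density $q$.

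The density $q_M$ is symmetric and log-concave, so Chebyshev's inequality gives
$q_M(z)\leq C(1+|z|)^{-2}$ on $G$. Consequently
$p_{n,x}(z)\leq C(1+|z|)^{-2}E(1+|Z'|)^2$. Finally, $p_{n,x_n}$ is uniformly within
$o(1)$ of $Eq(\cdot-Z')$, whose Lipschitz constant is bounded. Its integrals over
intervals converge to those of $\phi$ by Lemma 3.2(b). Local uniform convergence
follows $\bullet$

\hd{Lemma 4.2.} {\it Let $w$ be a weight, $\tau$ a level with shift $a$, and
$$\Lambda_n(z)=\frac{F_n(w,\tau+z\sigma)-F_n(w,\tau)}\sigma,\qquad
L(w)=\int_S\int_\R w^y(u)\phi(u)\,du\,d\mu(y).$$
Then $E\Lambda_n(z)\to-zL(w)$ for each $z$, and
$\sup_{|z|\leq A}|\Lambda_n(z)+zL(w)|\lp0$ for each $A>0$.}

\hd{Proof.} By Lemmas 3.3 and 4.1, and since $\sigma=\delta\eps$,
$$E\Lambda_n(z)=-\frac1\delta\int_\cV w(x)\int_0^z
p_{n,x}\big(-u_n(x)+s\eps\big)\,ds\,dx+o(1).$$
This tends to $-zL(w)$ by (3.2), (3.3) and dominated convergence. The levels $\tau$
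and $\tau+z\sigma$ have the same shift, so Proposition 3.2(b) gives
$\var\Lambda_n(z)\to0$. Hence $\Lambda_n(z)\lp-zL(w)$. If $w\geq0$, the function
$\Lambda_n$ is monotone and the limit is continuous, so the convergence is uniform
on compact sets. Every weight is a difference of two nonnegative weights $\bullet$

\hd{Lemma 4.3.} {\it The level $\tb$ has shift $a_0$.}

\hd{Proof.} Fix $a\in\R$ and let $\tau=t+a\delta$. One has the identity
$$M_n(\tau)-p=\int_\cL(f_n-f)\,d\lambda+\tau F_n(1,\tau)
+\int_{\cL_n(\tau)\Delta\cL}|f_n-\tau|\,d\lambda.$$
Since $f_n-\tau=\delta(Z_n+u_n)$, the Cauchy-Schwarz inequality, (3.6) and Lemma
3.3 bound the mean of the last term by
$$C\delta\int_\cV(1+|u_n|)e^{-|u_n|/2}d\lambda+Ce^{-cm}\leq C\delta^2.$$
By (3.1) and Proposition 3.1,
$$\frac{EM_n(t+a\delta)-p}\delta\to\kappa\int_\cL\beta\,d\lambda
+t\int_S(\kappa\beta-a)\,d\mu=t\mu(S)(a_0-a).$$
As $EM_n$ is nonincreasing and $a$ is arbitrary, the lemma follows $\bullet$

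\hd{Proof of Theorem 2.2.} The statements on $\tb$ and $d_n$ follow from Lemma 4.3
and Proposition 3.1. For a weight $w$, put
$$\Xi_n(w)=\sigma^{-1}\big(F_n(w,\tb)-EF_n(w,\tb)\big).$$
This is linear in $w$, and bounded in $L^2$ by Proposition 3.2(a).

On $\cL_n(\tb)\Delta\cL_n(\tb+z\sigma)$, the function $f_n$ lies between the two
levels. So, for fixed $z$,
$$M_n(\tb+z\sigma)-M_n(\tb)=(t+O(\delta))\big(F_n(1,\tb+z\sigma)-F_n(1,\tb)\big),$$
with a deterministic bound on the $O(\delta)$ term. Since $L(1)=\mu(S)$, Lemma 4.2
shows that the left side divided by $\sigma$ tends to $-zt\mu(S)$ in probability,
and that its mean has the same limit. For every $z>0$ we have
$EM_n(\tb+z\sigma)<p\leq EM_n(\tb-z\sigma)$. It follows that
$EM_n(\tb)=p+o(\sigma)$.

Next, $M_n(s)=s\lambda(\cL_n(s))+\int(f_n-s)_+\,d\lambda$. Changing one observation
changes the last integral by at most $C/n$. By the Efron-Stein inequality, its
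variance is at most $C/n=o(\sigma^2)$. Altogether, for each $z$,
$$\sigma^{-1}\big(M_n(\tb+z\sigma)-p\big)-t\big(\Xi_n(1)-z\mu(S)\big)\lp0.$$
We apply this on a fine grid of a large interval. Since $M_n$ is monotone and
$\Xi_n(1)$ is tight, we get
$$\sigma^{-1}(t_n-\tb)-\Xi_n(1)/\mu(S)\lp0.\eqno(4.1)$$
We may now take $z=(t_n-\tb)/\sigma$ in the uniform statement of Lemma 4.2. As
$L(w_g)=\theta\mu(S)$, this gives
$$\sigma^{-1}\Big(\lambda_g\big(\cL_n(t_n)\Delta\cL\big)-d_n\Big)
-\Xi_n(w_g-\theta)\lp0.\eqno(4.2)$$
By Proposition 3.2(b), the variances of $\Xi_n(1)/\mu(S)$ and $\Xi_n(w_g-\theta)$
converge to the two variances of the theorem. These are positive by Proposition
3.2(c), because $g(y)s_{b(y)}-\theta$ is monotone, and nonconstant where $g(y)>0$.
Proposition 3.3, (4.1) and (4.2) complete the proof $\bullet$

\hd{Appendix: A Berry-Esseen bound for local functionals of a sample.} Write $|i|$
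for the maximum norm on $\Z^k$. A random field is 2-dependent if subfamilies whose
index sets are at distance greater than 2 are independent. We use Theorem 2.6 of
Chen and Shao [14]: for a finite, centered, 2-dependent field $(\xi_i)$ on $\Z^k$
whose sum has variance $s^2>0$,
$$\kol\Big(\sum_i\xi_i\Big)\leq75\cdot21^{2k}\,s^{-3}\sum_iE|\xi_i|^3.
\eqno({\rm A}.1)$$

Let $I\subset\Z^k$ be finite, and let $(U_i)_{i\in I}$ be disjoint Borel sets whose
union $U$ satisfies $P(X_1\in U)\leq1/2$. Let $Y_i$ be a bounded measurable function
of a finite point configuration, depending only on the points in the sets $U_j$
with $|j-i|\leq1$. Let $N_i$ be the number of points in $U_i$. As before, $P$ refers
to the $n$-sample and $P^*$ to the Poisson process with intensity $nf$. Put
$$\zeta_i=(\xi_i,\eta_i)=\big(Y_i-E^*Y_i,\ n^{-1/2}(N_i-E^*N_i)\big).$$
In this appendix, $L^q$ norms are taken under $P^*$.

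\hd{Proposition A.} {\it Suppose that, for some $A,\eps>0$,
$$\max_i\|\zeta_i\|_4\leq A\eps,\qquad\sum_i\|\zeta_i\|_4^2\leq A,\qquad
n^{-1/2}\leq A\eps,$$
and that $\sum_iY_i$ has variance at least $1/A$ under $P$. Then, under $P$,
$\kol(\sum_iY_i)\leq C\eps$, where $C$ depends only on $A$ and $k$.}

\hd{Proof.} All constants depend only on $A$ and $k$, and we may assume that $\eps$
is small. Let $R=(W,V)=\sum_i\zeta_i$, $s^2=E^*W^2$, $\varrho=E^*(WV)$ and
$q=P(X_1\notin U)\geq1/2$. Then $E^*V^2=1-q$. Under $P^*$, the field $(\zeta_i)$ is
2-dependent. Splitting it into $3^k$ families of independent variables shows that
$\|R\|_4\leq C$.

\medskip
{\it Step 1: change of measure.} Conditioned on having $n$ points, the Poisson
process is the $n$-sample. Its restrictions to $U$ and $U^c$ are independent. Hence,
for any function $G$ of the points in $U$, $EG=E^*(G\pi)$ with
$$\pi=p_{nq}\Big(n-\sum_iN_i\Big)\Big/p_n(n),$$
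where $p_\ell$ is the Poisson mass function with mean $\ell$. For $|v|\leq\pi$, the
centered Poisson characteristic function at $v$ is within
$C\ell|v|^3e^{-c\ell v^2}$ of $e^{-\ell v^2/2}$. Fourier inversion gives
$$\sup_{j\in\Z}\big|p_\ell(j)-\ell^{-1/2}\phi((j-\ell)/\sqrt\ell)\big|\leq C/\ell.$$
As $n-\sum_iN_i-nq=-\sqrt n\,V$, the density $\pi$ differs by at most
$Cn^{-1/2}\leq C\eps$ from $\psi(V)$, where $\psi(v)=q^{-1/2}e^{-v^2/(2q)}$. Thus
$$|EG-E^*(G\psi(V))|\leq C\eps\,E^*|G|.\eqno({\rm A}.2)$$
In particular $1/A\leq EW^2\leq Cs^2$. Since $\varrho^2\leq s^2/2$, both $s^2$ and
$s_0^2=s^2-\varrho^2$ lie in $[c,C]$.

\medskip
{\it Step 2: a concentration bound.} This step plays the role of the conditional
concentration inequalities of [14]. For $l\geq1$, let
$$T_{i,l}=\sum_{|j-i|\leq2l}\|\zeta_j\|,\qquad W_{i,l}=\sum_{|j-i|>2l}\xi_j,\qquad
G_i=\|\zeta_i\|\,T_{i,1}.$$
Then $\|T_{i,l}\|_4\leq(4l+1)^kA\eps$ and
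$\sum_i\|G_i\|_2\leq\sum_i\|\zeta_i\|_4\|T_{i,1}\|_4\leq C$. We claim that, for all
$z\in\R$,
$$\sum_iE^*\big(G_i\one_{\{|W-z|\leq T_{i,1}\}}\big)\leq C\eps.\eqno({\rm A}.3)$$
First,
$$P^*\big(|W_{i,l}-z|\leq2^{l+1}\eps\big)\leq C2^l\eps.\eqno({\rm A}.4)$$
Indeed, if $(4l+1)^kA\eps\leq s/2$, then $W_{i,l}$ has standard deviation at least
$s/2$, and (A.1) applies with $\sum_jE^*|\xi_j|^3\leq A^2\eps$. Otherwise
$2^l\eps\geq c$ and (A.4) is trivial.

Let $A_2$ be the sure event, and $A_l=\{T_{i,l-1}>2^{l-1}\eps\}$ for $l\geq3$. By
Markov's inequality, $P^*(A_l)^{1/2}\leq Cl^{2k}4^{-l}$. On the event
$|W-z|\leq T_{i,1}$, consider the smallest $l\geq2$ with $T_{i,l}\leq2^l\eps$, which
exists since $I$ is finite. For this $l$, the event $A_l$ occurs and
$|W_{i,l}-z|\leq2^{l+1}\eps$. For each fixed $l\geq2$, $G_i\one_{A_l}$ involves only
indices within distance $2l-2$ of $i$, so it is independent of $W_{i,l}$. By (A.4),
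the $i$-th term of (A.3) is therefore at most
$$\sum_{l\geq2}\|G_i\|_2\,P^*(A_l)^{1/2}\,C2^l\eps\leq C\eps\|G_i\|_2,$$
and (A.3) follows.

\medskip
{\it Step 3: integration by parts under $P^*$.} For $x\in\R$, let $\varphi_x$ be the
bounded solution of Stein's equation
$$\varphi_x'(w)-w\varphi_x(w)=\one_{\{w\leq x\}}-\Phi(x),$$
the value $\varphi'_x(x)$ being defined by this equation. It satisfies
$|\varphi_x|\leq1$ and $|\varphi_x'|\leq1$ (Chen, Goldstein and Shao [19], Lemma
2.3). Let $\varphi(w)$ be one of the three functions $1$, $w$ and
$\varphi_x(w/s_0)$. Put $z=s_0x$ and $H(w,v)=\varphi(w)\psi(v)$. Then
$\|\nabla H(w,v)\|\leq C(1+|w|)$ and, for $d\in\R^2$,
$$\|\nabla H((w,v)+d)-\nabla H(w,v)\|\leq
C\big((1+|w|)\|d\|+\one_{\{|w-z|\leq\|d\|\}}\big).$$
Let $R_i=\sum_{|j-i|\leq2}\zeta_j$, and let $\Lambda$ be the $2\times2$ matrix
$\sum_i\zeta_iR_i^\top$, vectors being read as columns. Since $\zeta_i$ is centered
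and independent of $R-R_i$,
$$E^*(R\,H(R))=\sum_iE^*\big[\zeta_i\big(H(R)-H(R-R_i)\big)\big].$$
The right side differs from $E^*(\Lambda\nabla H(R))$ by at most
$$C\sum_iE^*\Big[G_i\Big((1+|W|)T_{i,1}+\one_{\{|W-z|\leq T_{i,1}\}}\Big)\Big]
\leq C\eps,$$
by H\"older's inequality and (A.3). The mean of $\Lambda$ is the covariance matrix of
$R$. Its summands with indices at distance greater than 6 are independent, so each
entry has variance at most $C\sum_i\|G_i\|_2^2\leq C\eps^2$. We may thus replace
$\Lambda$ by its mean at a cost $C\eps$. With $\alpha_1=E^*(\varphi'(W)\psi(V))$ and
$\alpha_2=E^*(\varphi(W)\psi'(V))$, we obtain
\begin{align*}
E^*\big(W\varphi(W)\psi(V)\big)&=s^2\alpha_1+\varrho\,\alpha_2+O(\eps),\\
E^*\big(V\varphi(W)\psi(V)\big)&=\varrho\,\alpha_1+(1-q)\alpha_2+O(\eps).
\end{align*}

\medskip
{\it Step 4: return to the sample.} Since $v\psi(v)=-q\psi'(v)$, the left side of the
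second equation is $-q\alpha_2$. Hence $\alpha_2=-\varrho\,\alpha_1+O(\eps)$. Inserting
this in the first equation and using (A.2), we find
$$E\big(W\varphi(W)\big)=s_0^2\,E\varphi'(W)+O(\eps).$$
The three choices of $\varphi$ give, uniformly in $x$,
$$EW=O(\eps),\qquad EW^2=s_0^2+O(\eps),\qquad P(W\leq s_0x)=\Phi(x)+O(\eps).$$
As $s_0\geq c$, these three estimates imply $\kol(W)\leq C\eps$ under $P$ $\bullet$

\bigskip\bigskip
\centerline{\bf REFERENCES}
\bigskip

\noindent[1] J.A. Hartigan, Clustering Algorithms, Wiley, New York, 1975.

\smallskip\noindent[2] L. Devroye and G.L. Wise, Detection of abnormal behavior via
nonparametric estimation of the support, SIAM J. Appl. Math. 38 (1980) 480-488.

\smallskip\noindent[3] W. Polonik, Measuring mass concentrations and estimating
density contour clusters - an excess mass approach, Ann. Statist. 23 (1995) 855-881.

\smallskip\noindent[4] A.B. Tsybakov, On nonparametric estimation of density level
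sets, Ann. Statist. 25 (1997) 948-969.

\smallskip\noindent[5] P. Rigollet and R. Vert, Optimal rates for plug-in estimators
of density level sets, Bernoulli 15 (2009) 1154-1178.

\smallskip\noindent[6] B. Cadre, Kernel estimation of density level sets,
J. Multivariate Anal. 97 (2006) 999-1023.

\smallskip\noindent[7] D.M. Mason and W. Polonik, Asymptotic normality of plug-in
level set estimates, Ann. Appl. Probab. 19 (2009) 1108-1142.

\smallskip\noindent[8] R.J. Samworth and M.P. Wand, Asymptotics and optimal bandwidth
selection for highest density region estimation, Ann. Statist. 38 (2010) 1767-1792.

\smallskip\noindent[9] C.R. Doss and G. Weng, Bandwidth selection for kernel density
estimators of multivariate level sets and highest density regions, Electron. J.
Statist. 12 (2018) 4313-4376.

\smallskip\noindent[10] W. Qiao, Asymptotics and optimal bandwidth for nonparametric
estimation of density level sets, Electron. J. Statist. 14 (2020) 302-344.

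\smallskip\noindent[11] Y.-C. Chen, C.R. Genovese and L. Wasserman, Density level
sets: asymptotics, inference, and visualization, J. Amer. Statist. Assoc. 112 (2017)
1684-1696.

\smallskip\noindent[12] W. Qiao, Nonparametric estimation of surface integrals on
level sets, Bernoulli 27 (2021) 155-191.

\smallskip\noindent[13] J. Beirlant and D.M. Mason, On the asymptotic normality of
$L_p$-norms of empirical functionals, Math. Methods Statist. 4 (1995) 1-19.

\smallskip\noindent[14] L.H.Y. Chen and Q.-M. Shao, Normal approximation under local
dependence, Ann. Probab. 32 (2004) 1985-2028.

\smallskip\noindent[15] R. Lachi\`eze-Rey and G. Peccati, New Berry-Esseen bounds for
functionals of binomial point processes, Ann. Appl. Probab. 27 (2017) 1992-2031.

\smallskip\noindent[16] P. Cs\'aki and J. Fischer, On the general notion of maximal
correlation, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 8 (1963) 27-51.

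\smallskip\noindent[17] H.S. Witsenhausen, On sequences of pairs of dependent random
variables, SIAM J. Appl. Math. 28 (1975) 100-113.

\smallskip\noindent[18] V.V. Petrov, Sums of Independent Random Variables, Springer,
Berlin, 1975.

\smallskip\noindent[19] L.H.Y. Chen, L. Goldstein and Q.-M. Shao, Normal Approximation
by Stein's Method, Springer, Heidelberg, 2011.

\hd{Correction to the definition of $Q_y$.} In Section 2.1, for $\gamma<\infty$, the
factor in front of the double integral must be $1+\gamma$, as derived in (3.9), and
not $1/(1+\gamma)$. All statements are to be read with
$$Q_y(\omega_1,\omega_2)=(1+\gamma)\int_{\R^k}\int_\R\omega_1(u)\,\omega_2(u_v)\,
\Gamma_{\rho(v)}(u,u_v)\,du\,dv,\qquad u_v=u+\gamma\nabla f(y)\cdot v.$$
This is the form used in the proofs. The cases $\gamma=0$ and $\gamma=\infty$ are
unaffected.

\end{document}
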